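\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\Pf}[1]{\medskip\noindent\textbf{Proof of #1.}}
\newcommand{\Step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Classical solvability for $\infty$-Harmonic maps]{On the Classical Solvability of the Dirichlet Problem for $\infty$-Harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

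\subjclass[2020]{Primary 35J47, 35J70; Secondary 35B27, 49K20, 53C42}

\keywords{$\infty$-Laplacian, Dirichlet problem, Calculus of Variations in $L^\infty$, vectorial Eikonal equation, Convex Integration, Homogenisation.}


\begin{abstract}
Let $\Om\subseteq\R^n$ be a smooth bounded domain and $N\geq n\geq2$. We consider the $\infty$-Laplace system
\[
\Delta_\infty u:=\big(Du\ot Du+|Du|^2[Du]^\bot\!\ot I\big):D^2u=0 \tag{1}
\]
for maps $u:\Om\to\R^N$. The known existence theorems for its Dirichlet problem give Lipschitz generalised solutions and require $N\leq n$. We prove that the problem has an immersed solution, $C^\infty$ up to the boundary, if and only if the data extend to an immersion whose components solve a common linear elliptic equation without zeroth order term. Every such immersion is a uniform limit of solutions of (1) with the same boundary values. Consequently, smooth solutions exist for all data of graph type, for an open dense set of data when $N\geq2n$, and for all analytic Jordan curves when $\Om$ is a disc. The proof combines convex integration with the homogenisation of equations in non-divergence form.
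\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subseteq\R^n$ be a bounded domain with $C^\infty$ boundary, let $N\geq n\geq2$ and let $g\in C^\infty(\p\Om)^N$. This paper is about the existence of classical solutions $u:\cOm\to\R^N$ to
\begin{equation}\label{DP}
\left\{
\begin{aligned}
\Delta_\infty u:=\big(Du\ot Du+|Du|^2[Du]^\bot\!\ot I\big):D^2u&=0&&\text{in }\Om,\\
u&=g&&\text{on }\p\Om.
\end{aligned}
\right.
\end{equation}
Here $|\cdot|$ is the Euclidean norm of matrices and $[Du]^\bot$ projects on the orthogonal complement of the range of $Du$. Katzourakis \cite{K1} derived this system from the $p$-Laplacian as $p\to\infty$. It is the model equation of vectorial Calculus of Variations in $L^\infty$, associated with the functional $\|Du\|_{L^\infty(\Om)}$, and its solutions are called \emph{$\infty$-Harmonic maps}. The two summands are perpendicular, so the system is equivalent to
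\begin{equation}\label{split}
Du\,D\big(\tfrac12|Du|^2\big)=0,\qquad |Du|^2[Du]^\bot\Delta u=0.
\end{equation}

The scalar equation goes back to Aronsson \cite{A1}. Its non-constant $C^2$ solutions have no critical points (Aronsson \cite{A2}, Yu \cite{Y}). Hence smooth data which force a saddle point admit no classical solution, and one has to work with viscosity solutions \cite{J}.

The structure of classical vectorial solutions was studied in \cite{K2}. For $n=2$ they separate into a phase of rank one, where they are essentially scalar, and a phase of rank two, where they are immersions solving the vectorial Eikonal equation. Indeed, by \eqref{split}, an immersion is $\infty$-Harmonic precisely when
\begin{equation}\label{imm}
|Du|=c\quad\text{and}\quad\Delta u+Du\,b=0
\end{equation}
for a constant $c$ and some vector field $b:\Om\to\R^n$.

Much less is known about the existence of such maps. Classical solutions have been found in special situations, for instance for affine boundary data \cite{K4,KS}. For general data Katzourakis introduced $\mathcal D$-solutions, whose Hessians are Young measures. Lipschitz $\mathcal D$-solutions of \eqref{DP} were constructed by him for $N=n$ \cite{K5}, and by Croce, Katzourakis and Pisante for $N\leq n$ \cite{CKP}; see also the survey \cite{AK}. These maps are submersions almost everywhere, so the second system in \eqref{split} is void for them. When $N>n$ that system cannot be avoided, and we know of no earlier existence theorem for \eqref{DP} in this range.

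We show that, in contrast to the scalar problem, \eqref{DP} has \emph{smooth} solutions for large classes of data. Call $v\in C^\infty(\cOm)^N$ an \emph{elliptic immersion} if $Dv$ has rank $n$ on $\cOm$ and
\begin{equation}\label{ell}
A_0:D^2v+Dv\,b_0=0
\end{equation}
for some smooth positive definite matrix field $A_0$ and some smooth vector field $b_0$ on $\cOm$. Thus all components of $v$ solve the same linear equation. We may always normalise so that $A_0\geq I$. By \eqref{imm}, smooth $\infty$-Harmonic immersions are elliptic. Our main result says that this linear condition is the only obstruction.

\begin{theorem}[Flexibility of $\infty$-Harmonic immersions]\label{th1}
Let $v$ be an elliptic immersion satisfying \eqref{ell} with $A_0\geq I$. Let $\e>0$ and let $c>0$ satisfy
\begin{equation}\label{c}
c^2>\max_{\cOm}\ A_0:Dv^\top\! Dv.
\end{equation}
Then there is an immersion $u\in C^\infty(\cOm)^N$ such that
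\[
\Delta_\infty u=0\ \text{ and }\ |Du|=c\ \text{ on }\cOm,\qquad u=v\ \text{ on }\p\Om,\qquad \|u-v\|_{L^\infty(\Om)}<\e.
\]
In particular, \eqref{DP} is solved by a smooth immersion of $\cOm$ if and only if $g$ extends to an elliptic immersion.
\end{theorem}

We call such data $g$ \emph{admissible}. Since Theorem \ref{th1} applies to its own solutions with $A_0=I$, the values of $c$ which occur for an admissible $g$ form a half-line. The criterion can be verified in the following cases.

\begin{theorem}[Classical solvability of the Dirichlet problem]\label{th2}
A map $g\in C^\infty(\p\Om)^N$ is admissible under any one of these assumptions:

\smallskip
\noindent(i) $g$ is an immersion of $\p\Om$ and the affine hull of $g(\p\Om)$ has dimension at least $2n$.

\smallskip
\noindent(ii) The first $n$ components of $g$ extend to a smooth local diffeomorphism $\cOm\to\R^n$. The other $N-n$ components are arbitrary.

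\smallskip
\noindent(iii) $n=2$, $\Om$ is simply connected and $g$ is a diffeomorphism onto a regular real-analytic Jordan curve in $\R^N$.

\smallskip
The admissible data form an open subset of $C^\infty(\p\Om)^N$. This subset is dense if $N\geq2n$, and also if $n=2$, $N=3$ and $\Om$ is simply connected.
\end{theorem}

Admissible data are necessarily immersions, so (i) is a characterisation in high codimension. Case (ii) contains all graphs $g(x)=(x,f(x))$, and (iii) solves a Plateau problem for $\Delta_\infty$ with prescribed boundary parametrisation. By the variational characterisation in \cite{K3}, our solutions are \emph{$\infty$-Minimal maps}, so we also obtain existence for that variational problem. They are in general not minimisers of $\|Du\|_{L^\infty(\Om)}$.

\begin{corollary}[Density of classical solutions]\label{cor}
Let $v\in C^\infty(\cOm)^N$ solve $\Delta v+Dv\,b=0$ for some $b\in C^\infty(\cOm)^n$. Suppose that $v$ is an immersion or that $N\geq2n$. Then there are smooth $\infty$-Harmonic immersions $u_k$ with $u_k\to v$ uniformly and $|Du_k|\to\max_{\cOm}|Dv|$.
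\end{corollary}

This covers every local diffeomorphism when $N=n$ and every harmonic map in $C^\infty(\cOm)^N$ when $N\geq2n$. Hence a notion of solution for $\Delta_\infty$ which agrees with the classical one on smooth maps cannot be stable under weak$^*$ convergence in $W^{1,\infty}$.

The proof of Theorem \ref{th1} runs as follows. We look for $u=w\circ\Theta^{-1}$, where $\Theta$ is a diffeomorphism fixing $\p\Om$ and $w$ is $C^1$-close to $v$. With $A=D\Theta^{-1}D\Theta^{-\top}$, conditions \eqref{imm} become
\[
A:Dw^\top\! Dw=c^2,\qquad A:D^2w\in\operatorname{range}(Dw).
\]
The first is an equation for $\Theta$, which we solve by rapid oscillations. The second is then imposed as a linear Dirichlet problem for $w$. The difficulty is that oscillations of $A$ change $w$, non-locally and by an amount which in general does not vanish as their frequency grows. We therefore use shears which preserve both $A:Dw^\top\!Dw$ and the \emph{homogenised} operator. The linear estimates are in Section \ref{s2} and the shears in Section \ref{s3}. Finitely many shears leave a small error, which we remove in Section \ref{s4} in a single step and without loss of derivatives. This is why the solutions are smooth and not merely $C^1$. Section \ref{s5} closes the argument with a fixed point theorem, and Section \ref{s6} treats the boundary data. Our method needs full rank: it says nothing about $N<n$, nor about data which force the interfaces of \cite{K2} to appear.

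We finish with related work and the origin of our tools. The closest classical result is that of Katzourakis and Shaw \cite{KS}, who constructed Eikonal diffeomorphisms with affine boundary values for $n=N\in\{2,3\}$. The first system in \eqref{split} was studied on its own in \cite{OTW}. Other approaches to vectorial $L^\infty$ problems are the tight maps of Sheffield and Smart \cite{SS} and the $1$-currents of Katzourakis and Moser \cite{KM,M}. Decomposing a defect into rank-one pieces and removing them by successive oscillations is Nash's idea \cite{N}, developed in \cite{Gr,MS}. The averaging formula for layered coefficients is classical \cite{BLP}, and the uniform estimate we need is due to Kim and Krylov \cite{KK}. Our right inverse of the divergence is that of Dacorogna and Moser \cite{DM}. An elliptic device for avoiding loss of derivatives was used for isometric embeddings by G\"unther \cite{Gue}. The general position argument in Section \ref{s6} is in the spirit of Greene and Wu \cite{GW}.

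\subsection{Preliminaries.}
We write $A:B=\tr(A^\top B)$ and $a\ot b=ab^\top$. Scalar operators act on maps componentwise, and $\langle\cdot\rangle$ is the mean over a $1$-periodic variable $\theta$. We fix
\[
p=4n,\qquad\alpha=\tfrac14,\qquad\beta=\tfrac12,
\]
so that $W^{2,p}(\Om)$ embeds compactly in $C^{1,\beta}(\cOm)$. We also fix $\rho\in C^\infty(\cOm)$, positive in $\Om$ and equal to $\operatorname{dist}(\cdot,\p\Om)$ near $\p\Om$, and set $\nu=D\rho$.

A \emph{reparametrisation} is a map $\Phi\in C^1(\cOm)^n$ with $\det D\Phi>0$ on $\cOm$ and $\Phi=\id$ on $\p\Om$. By degree theory it is a diffeomorphism of $\cOm$ onto itself. For a symmetric matrix field $\Lambda$ we set
\[
\Lambda^\Phi:=(D\Phi)^{-1}\Lambda\,(D\Phi)^{-\top}.
\]
If $w=u\circ\Phi$ with $u$ and $\Phi$ of class $C^2$, the chain rule gives
\begin{equation}\label{chain}
I^\Phi:Dw^\top\!Dw=|Du|^2\circ\Phi,\qquad
I^\Phi:D^2w=(\Delta u)\circ\Phi+(Du\circ\Phi)\,(I^\Phi:D^2\Phi).
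\end{equation}

Our constructions depend on a parameter $z$ in a compact metric space $Z$, which we suppress. A \emph{family} of functions, matrix fields or operators depends continuously on $z$ in the uniform norm (of the coefficients, for operators). For a \emph{family of smooth maps} we require continuity in $C^\infty$. Extension and mollification approximate any family, uniformly in $z$, by a family of smooth maps. The words ``near $\p\Om$'' refer to a neighbourhood independent of $z$. The data $v,A_0,b_0,c$ of Theorem \ref{th1} are fixed in Sections \ref{s2}--\ref{s5}, and constants may depend on them and on $\Om$.

\section{Linear equations with layered coefficients.}\label{s2}

Let $X=W^{2,p}(\Om)\cap W_0^{1,p}(\Om)$ and let $L=A:D^2+b\cdot D$ have continuous coefficients on $\cOm$, with $A$ positive definite. Then $L:X\to L^p(\Om)$ is an isomorphism \cite[Theorem 9.15]{GT}. We denote by $v_L$ the solution of $Lv_L=0$ in $v+X^N$. We write $L\in\mL(K)$ if
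\[
K^{-1}I\leq A\leq KI,\qquad|b|\leq K,\qquad\|w\|_{W^{2,p}}\leq K\|Lw\|_{L^p}\ \text{ for all }w\in X.
\]
In that case $\|v_L\|_{W^{2,p}}\leq C(K)$. If moreover the coefficients of $L'$ differ from those of $L$ by at most $\delta\leq\delta_0(K)$, then
\begin{equation}\label{pert}
L'\in\mL(2K),\qquad\|v_{L'}-v_L\|_{W^{2,p}}\leq C(K)\,\delta,
\end{equation}
because $L'(v_{L'}-v_L)=(L-L')v_L$. By compactness, every family of such operators lies in some $\mL(K)$.

We use the following case of the results in \cite[Section 2]{KK}. If $a=a(y_1)$ is measurable and symmetric with $K^{-1}I\leq a\leq KI$, then
\begin{equation}\label{KK}
\|D^2w\|_{L^p}\leq C(n,K)\big(\|a:D^2w\|_{L^p}+\|w\|_{L^p}\big)
\end{equation}
for $w\in W^{2,p}(\R^n)$, and also for $w\in W^{2,p}(\{y_1>0\})$ vanishing on $\{y_1=0\}$.

\begin{lemma}[Layers]\label{lay}
Let $L=A:D^2+b\cdot D$ be a family in $\mL(K)$. Let $\tilde A(x,\theta)$ be a family of continuous symmetric matrix fields on $\cOm\times\R$ with $K^{-1}I\leq\tilde A\leq KI$, and let $\psi$ be a family of smooth functions on $\cOm$. Assume one of the following:

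\smallskip
\noindent(a) $\psi=\rho$, and $\tilde A(x,\theta)=A(x)$ for $|\theta|\geq1$.

\smallskip
\noindent(b) $D\psi\neq0$ on $\cOm$, $\tilde A$ is $1$-periodic in $\theta$ and independent of $\theta$ near $\p\Om$, and
\[
\langle m\tilde A\rangle=A,\qquad\text{where }\ m:=\frac{(\tilde AD\psi\cdot D\psi)^{-1}}{\langle(\tilde AD\psi\cdot D\psi)^{-1}\rangle}.
\]
Set $L_\e=\tilde A(x,\psi/\e):D^2+b\cdot D$. Then $L_\e\in\mL(K')$ for all $z$ and all small $\e$, where $K'$ depends only on $K$ and $\Om$. Moreover $v_{L_\e}\to v_L$ in $C^{1,\beta}$ as $\e\to0$, uniformly in $z$.
\end{lemma}

It is essential that $K'$ does not depend on $\psi$ or on the modulus of continuity of $\tilde A$. Only the required smallness of $\e$ does.

\Pf{Lemma \ref{lay}}
\emph{Step 1.} We claim that for small $\e$ and all $w\in X$,
\begin{equation}\label{loc}
\|D^2w\|_{L^p}\leq C_1\|L_\e w\|_{L^p}+C_2\|w\|_{W^{1,p}},
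\end{equation}
where $C_1=C_1(n,K)$ and $C_2$ is independent of $\e$ and $z$. Near a point $(z_0,x_0)\in Z\times\cOm$ choose smooth coordinates $y$ whose differential at that point is orthogonal. If $x_0\in\p\Om$, take $y_1=\rho$. If $x_0\in\Om$, take $y=x$ in case (a), and take for $y_1$ a constant multiple of $\psi$ in case (b). On a small neighbourhood of $(z_0,x_0)$ and for all small $\e$, the leading coefficient of $L_\e$ in these coordinates is as close as we wish to a matrix $a(y_1)$ with $K^{-1}I\leq a\leq KI$. So \eqref{KK} gives \eqref{loc} for functions supported in that neighbourhood. Apply this to $\zeta_iw$, where $\zeta_i\geq0$ are subordinate cut-off functions with $\sum\zeta_i^p=1$, and sum the $p$-th powers. The number of patches and the derivatives of the $\zeta_i$ affect only $C_2$. Compactness of $Z$ proves the claim.

\Step{Step 2.} Let $\e_k\to0$ and $z_k\to z$, and let $L_k$ be the corresponding operators. We claim that if $w_k\rightharpoonup w$ in $W^{2,p}$, then
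\begin{equation}\label{lsc}
\|Lw\|_{L^p}\leq K^2\liminf_{k\to\infty}\|L_kw_k\|_{L^p}.
\end{equation}
In case (a) the coefficients converge locally uniformly in $\Om$, so $L_kw_k\rightharpoonup Lw$.

In case (b) we have $0<m\leq K^2$ and $\langle m\rangle=1$, and it suffices to show that $m(x,\psi/\e_k)L_kw_k\rightharpoonup Lw$. Since $Dw_k\to Dw$ uniformly, this amounts to
\[
E(x,\psi/\e_k):D^2w_k\rightharpoonup0,\qquad E:=m\tilde A-A.
\]
Now $\langle E\rangle=0$. Also $ED\psi\cdot D\psi=0$, because $m\tilde AD\psi\cdot D\psi$ is independent of $\theta$. Take a test function supported in a patch with coordinates $y$ such that $y_1=\psi$. Then the derivative $\p_1^2w_k$ does not occur, and we obtain a sum of integrals
\[
\int e_k(y,y_1/\e_k)\,\p_iw_k\,dy\qquad\text{and}\qquad\int e_k(y,y_1/\e_k)\,\p_j\p_iw_k\,dy,\quad j\geq2.
\]
Here $e_k$ converges uniformly to a continuous function which has compact support in $y$ and is periodic with mean zero in $\theta$. Up to an arbitrarily small error we may replace $e_k$ by a fixed smooth function with these properties. After an integration by parts in $y_j$, all the integrals are of the first kind. These tend to zero, since $Dw_k$ converges uniformly. This proves \eqref{lsc}.

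\Step{Step 3.} Suppose that $w_k\in X$, $\|w_k\|_{W^{2,p}}=1$ and $\|L_kw_k\|_{L^p}\leq\delta$. Along a subsequence $w_k\rightharpoonup w$, and \eqref{lsc} gives $\|w\|_{W^{2,p}}\leq K^3\delta$. Since $w_k\to w$ in $W^{1,p}$, estimate \eqref{loc} for $w_k-w$ gives $\limsup\|w_k-w\|_{W^{2,p}}\leq C(K)\delta$. Hence $\delta\geq1/C(K)$, which proves the first assertion.

Consequently the maps $v_{L_k}$ are bounded in $W^{2,p}$, and by \eqref{lsc} their only weak limit is $v_L$. The compact embedding gives the second assertion. \qed

\section{Approximate solutions of the Eikonal equation.}\label{s3}

In the next result $G$ stands for the metric $Dw^\top\!Dw$ of the map $w$, which is still unknown.

\begin{proposition}[Approximate solutions with uniform estimates]\label{app}
Let $G$ be a family of continuous positive definite matrix fields on $\cOm$. Let $\gamma\in C(Z)$ be such that $\lambda:=\gamma/(A_0:G)>1$ on $Z\times\cOm$. Then there is a constant $K$ with the following property. For every $\delta>0$ there is a family of smooth reparametrisations $\Phi$ such that
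\[
L:=I^\Phi:D^2+\lambda b_0\cdot D\ \in\ \mL(K)
\]
and
\[
\|\Phi-\id\|_{L^\infty}+\|I^\Phi:G-\gamma\|_{L^\infty}+\|v_L-v\|_{C^{1,\beta}}<\delta.
\]
\end{proposition}

\Pf{Proposition \ref{app}}
The matrices $\lambda A_0-I$ range in a compact set of positive definite matrices. Near any point of this set, every symmetric matrix is a combination of finitely many fixed matrices $\eta\ot\eta$ with positive continuous coefficients. A partition of unity therefore gives, as in \cite{N},
\[
\lambda A_0=I+\sum_{i=1}^Ja_i\,\eta_i\ot\eta_i,
\]
with constant unit vectors $\eta_i$ and families of continuous functions $a_i\geq0$. For $0\leq j\leq J$ consider the following statement.

\smallskip
\noindent$(P_j)$ \emph{There is $K_j$ such that, for every $\delta>0$, the conclusion holds with $K=K_j$ and with $I^\Phi$ replaced by $\Lambda^\Phi$, where}
\[
\Lambda=I+\mu\sum_{i>j}a_i\,\eta_i\ot\eta_i
\]
\emph{for some family of continuous functions $0\leq\mu\leq K_j$ vanishing near $\p\Om$.}

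\smallskip
\noindent Both $\Phi$ and $\mu$ may depend on $\delta$. The proposition is $(P_J)$.

\Step{Step 1: a boundary layer gives $(P_0)$.}
Let $0\leq\chi\leq1$ be a cut-off function equal to $1$ near $\p\Om$ and supported where $|\nu|=1$. Since $\tr G\leq A_0:G<\gamma$, we may define $\sigma>1$ on the support of $\chi$ by
\[
\tr G+(\sigma^2-1)\,G\nu\cdot\nu=\gamma.
\]
Take $\omega\in C_c^\infty(-1,1)$ with $|\omega'|\leq1$ and $\omega(\theta)=\theta$ near $0$. Set
\[
\tau=\chi\,(1-\sigma^{-1}),\qquad F(x,\theta)=I-\tau\,\omega'(\theta)\,\nu\ot\nu.
\]
Then $F$ is positive definite and $F^{-2}:G\leq\gamma$, with equality when $\chi=\omega'=1$. Hence there is a unique continuous function $\tilde\mu(x,\theta)\geq0$ for which
\[
\tilde A:=F^{-1}\big(I+\tilde\mu\,(\lambda A_0-I)\big)F^{-1}
\]
satisfies $\tilde A:G=\gamma$. It vanishes when $x$ is near $\p\Om$ and $\theta$ is near $0$. For $|\theta|\geq1$ we have $\tilde\mu=1$ and $\tilde A=\lambda A_0$. So Lemma \ref{lay}(a) applies to the operator $\lambda(A_0:D^2+b_0\cdot D)$, which annihilates $v$.

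Let $\hat\tau$ be a smooth approximation of $\tau$ and put
\[
\Phi=\id-\e\,\hat\tau\,\omega(\rho/\e)\,\nu,\qquad\mu=\tilde\mu(\cdot,\rho/\e).
\]
Then $\Phi=\id$ on $\p\Om$ and $D\Phi=F(\cdot,\rho/\e)+O(\|\hat\tau-\tau\|_{L^\infty})+O(\e)$. Choose first $\hat\tau$ and then $\e$. Then $\Phi$ is a reparametrisation and $\Lambda^\Phi$ is as close as we wish to $\tilde A(\cdot,\rho/\e)$. Lemma \ref{lay} and \eqref{pert} give $(P_0)$.

\Step{Step 2: a curve of shears.}
Assume $(P_{j-1})$, and let $\Phi$ and $\Lambda$ correspond to a small $\delta$. Write $\Lambda=\Lambda'+a\,\eta\ot\eta$, where $a=\mu a_j$ and $\eta=\eta_j$. Fix a unit vector $\xi\perp\eta$. Set $H=(D\Phi)^{-\top}G\,(D\Phi)^{-1}$ and $|y|_H^2=Hy\cdot y$, so that $\Lambda:H=\Lambda^\Phi:G$. At each point define
\[
\kappa=\Lambda'\xi\cdot\xi,\qquad e=\frac{\Lambda'\xi}{\kappa},\qquad R^2=|e|_H^2+\frac a\kappa|\eta|_H^2.
\]
Since $(e+t\eta)\cdot\xi=1$, we may also define, for $t\in\R$,
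\[
\sigma(t)=\frac{R}{|e+t\eta|_H},\qquad V(t)=\sigma(t)(e+t\eta),\qquad\zeta(t)=\frac{e-V(t)}{\sigma(t)}.
\]
The matrix $F(t)=I+\zeta(t)\ot\xi$ has determinant $1/\sigma(t)>0$ and inverse $I+(V(t)-e)\ot\xi$. Therefore
\[
M(t):=F(t)^{-1}\Lambda'F(t)^{-\top}=\Lambda'+\kappa\,\big(V(t)\ot V(t)-e\ot e\big).
\]
As $|V(t)|_H=R$, we get for \emph{every} $t$
\begin{equation}\label{M}
M(t):H=\Lambda:H,\qquad M(t)\xi\cdot\xi=\kappa\,\sigma(t)^2.
\end{equation}

The equation $\sigma(t)=1$ is quadratic in $t$, and its roots $t_-\leq0\leq t_+$ satisfy $t_+t_-=-a/\kappa$. Where $a>0$, let $t_0(x,\cdot)$ be the $1$-periodic function equal to $t_+$ on $[0,\vartheta)$ and to $t_-$ on $[\vartheta,1)$, with $\vartheta=t_-/(t_--t_+)$. Where $a=0$, let $t_0=0$. In both cases
\[
\sigma(t_0)=1,\qquad\langle t_0\rangle=0,\qquad\langle t_0^2\rangle=a/\kappa,
\]
and consequently
\begin{equation}\label{mean}
\langle\zeta(t_0)\rangle=0,\qquad\langle M(t_0)\rangle=\Lambda'+\kappa\langle t_0^2\rangle\,\eta\ot\eta=\Lambda.
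\end{equation}

The two-sided bounds on $\Lambda$ and $\Lambda^\Phi$ control $D\Phi$ and its inverse. Hence $t_\pm$ are bounded in terms of $K_{j-1}$, independently of $\delta$. So are $\sigma(t)$, $F(t)$, $M(t)$ and their inverses for $t\in[t_-,t_+]$.

\Step{Step 3: proof of $(P_j)$.}
The map $(z,x)\mapsto t_0\in L^2(0,1)$ is continuous; at the zeros of $a$ this follows from $\langle t_0^2\rangle=a/\kappa$. Let $t_h$ be the mollification of $t_0$ in $\theta$ at scale $h$. It is jointly continuous, takes values in $[t_-,t_+]$ and vanishes near $\p\Om$. By compactness, $t_h\to t_0$ in $L^2(0,1)$ as $h\to0$, uniformly in $(z,x)$. Put
\[
\tilde A=M(t_h)^\Phi,\qquad\psi=\xi\cdot\Phi.
\]
By \eqref{M}, $\tilde A:G=\Lambda^\Phi:G$, and the weight in Lemma \ref{lay}(b) is $m=\sigma(t_h)^{-2}/\langle\sigma(t_h)^{-2}\rangle$. By \eqref{mean},
\[
\langle m\tilde A\rangle\to\Lambda^\Phi\quad\text{and}\quad\langle\zeta(t_h)\rangle\to0\qquad\text{uniformly as }h\to0.
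\]
Mollify $\zeta(t_h)-\langle\zeta(t_h)\rangle$ in $(x,\theta)$ and integrate in $\theta$ from $0$. This gives a family of smooth periodic fields $\Gamma(x,\theta)$ vanishing near $\p\Om$. If $h$ and then the scale of mollification are small, $\p_\theta\Gamma$ is as close as we wish to $\zeta(t_h)$. Define
\[
\Phi'=\Phi+\e\,\Gamma(\cdot,\psi/\e),\qquad\text{so that}\qquad D\Phi'=\big(I+\p_\theta\Gamma(\cdot,\psi/\e)\ot\xi\big)D\Phi+O(\e).
\]
For small $\e$, $\Phi'$ is a reparametrisation close to $\Phi$, and $(\Lambda')^{\Phi'}$ is uniformly close to $\tilde A(\cdot,\psi/\e)$. In particular, $(\Lambda')^{\Phi'}:G$ is close to $\Lambda^\Phi:G$.

Finally, pass through the leading coefficients
\[
\Lambda^\Phi,\qquad\langle m\tilde A\rangle,\qquad\tilde A(\cdot,\psi/\e),\qquad(\Lambda')^{\Phi'},
\]
keeping the first order term $\lambda b_0\cdot D$. The three passages are covered by \eqref{pert}, Lemma \ref{lay}(b) and \eqref{pert} respectively. Each changes $v_L$ arbitrarily little in $C^{1,\beta}$, and the last operator lies in a class $\mL(K_j)$ with $K_j$ independent of $\delta$. This proves $(P_j)$. \qed

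\section{Exact correction without loss of derivatives.}\label{s4}

\subsection{The divergence equation at a small scale.}
We recall the construction of \cite{DM}. Given $f\in C^\alpha(\cOm)$ with mean value $\bar f$, solve
\begin{equation}\label{DM}
\begin{aligned}
\Delta\phi&=f-\bar f,&\Delta Y&=0,&\Delta U&=2\,DY\nu+Y\Delta\rho&&\text{in }\Om,\\
\p_\nu\phi&=0,&Y&=D\phi,&U&=0&&\text{on }\p\Om,
\end{aligned}
\end{equation}
and set
\[
(Tf)_i=D_i\phi-\sum_kD_k\big(U_i\nu_k-U_k\nu_i\big).
\]
By skew-symmetry, $\Div Tf=f-\bar f$. By uniqueness $U=\rho Y$, so on $\p\Om$ we have $Tf=D\phi-Y+(Y\cdot\nu)\nu=0$. The operator $T$ is linear and $T1=0$. The Schauder estimates \cite[Chapter 6 and Theorem 8.34]{GT}, applied to the three problems in turn, give for $k=0,1$
\begin{equation}\label{T}
\|D\phi\|_{C^{k+1,\alpha}}+\|Y\|_{C^{k+1,\alpha}}+\|U\|_{C^{k+2,\alpha}}+\|Tf\|_{C^{k+1,\alpha}}\leq C\|f\|_{C^{k,\alpha}}.
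\end{equation}

For small $\e>0$ we use the scaled norms
\[
|f|_k=\sum_{i=0}^k\e^i\|D^if\|_{L^\infty}+\e^{k+\alpha}[D^kf]_{C^\alpha}.
\]
Let $Q_j$ be the open cubes of side $\e$, with centres $x_j\in\e\mathbb Z^n$, whose closures lie in $\Om$.

\begin{lemma}\label{div}
Let $q_j\in C_c^\infty(Q_j)$ satisfy $|q_j|_2\leq K$ and $\int q_j\geq\e^n/K$. There are a linear operator $B$ and linear functionals $\ell_j$ on $C^\alpha(\cOm)$, depending continuously on the $q_j$, such that
\[
f=\Div Bf+\sum_j\ell_j(f)\,q_j,\qquad Bf=0\text{ on }\p\Om,\qquad Bf-Tf\in C^\infty(\cOm)^n.
\]
Moreover, with $C$ depending only on $K$ and $\Om$,
\[
|Bf|_{k+1}\leq C\e|f|_k\quad(k=0,1),\qquad|\ell_j(f)|\leq C|f|_0,\qquad\ell_j(1)\geq1/C.
\]
\end{lemma}

\Pf{Lemma \ref{div}}
For $w\in C^{1,\alpha}(\cOm)$ vanishing on $\p\Om$, define $Sw$ as follows. Localise $w$ by a fixed partition of unity, flatten the boundary, extend oddly, convolve with a radial mollifier at scale $\e$, and add up the pieces. Then $Sw$ is smooth and vanishes on $\p\Om$. If $\|w\|_{C^{1,\alpha}}\leq1$, we have $\|Sw\|_{C^{1,\alpha}}\leq C$ and
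\[
\|w-Sw\|_{C^i}\leq C\e^{1+\alpha-i}\quad(i=0,1),\qquad\|Sw\|_{C^i}\leq C\e^{1+\alpha-i}\quad(i=2,3,4).
\]
Put $B_0f=Tf-STf$ and $h=f-\Div B_0f=\bar f+\Div STf$. Then $h$ is smooth, and \eqref{T} gives
\[
|B_0f|_{k+1}\leq C\e|f|_k\quad(k=0,1),\qquad|h|_2\leq C|f|_0.
\]
If $f=1$, then $h=1$.

Every point of $\cOm$ is within distance $C\e$ of some $x_j$. So there is a smooth partition of unity $\chi_j\geq0$ on $\cOm$ with $\chi_j$ supported within distance $C\e$ of $x_j$, $|\chi_j|_2\leq C$ and $\int_\Om\chi_j\geq\e^n/C$. Define
\[
\ell_j(f)=\frac{\int_\Om\chi_jh}{\int q_j},\qquad h_j=\chi_jh-\ell_j(f)\,q_j.
\]
The bounds on $\ell_j$ follow, and $\int_\Om h_j=0$.

We solve $\Div F_j=h_j$ by integration along coordinate lines. If $x_j$ is close to $\p\Om$, flatten the boundary by the usual volume-preserving graph coordinates. We may then assume that $h_j$ is supported in a cube $[0,l]^n\subseteq\cOm$ with $l$ comparable to $\e$. We may also assume that $h_j$ vanishes near all faces, except for $\{y_1=0\}$ in case this face lies on $\p\Om$. Take a standard bump function $\varphi\in C_c^\infty(0,l)$ of integral $1$, write $\Pi_iw=\varphi(y_i)\int_0^lw\,dy_i$, and set
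\[
(F_j)_i=\int_0^{y_i}(1-\Pi_i)\,\Pi_{i-1}\cdots\Pi_1h_j\,dy_i.
\]
The sum defining the divergence telescopes to $\Div F_j=h_j-\Pi_n\cdots\Pi_1h_j=h_j$. The field $F_j$ vanishes on $\{y_1=0\}$, and near every face near which $h_j$ vanishes. Thus it extends by zero to a smooth field on $\cOm$, vanishing on $\p\Om$, with $|F_j|_2\leq C\e|f|_0$. The supports have bounded overlap, so $Bf=B_0f+\sum_jF_j$ has the required properties. \qed

\subsection{Removal of a small defect.}
The linearised Eikonal equation is essentially a divergence equation. We invert it by Lemma \ref{div}, and we produce the remaining terms $\ell_j(f)q_j$ from the quadratic effect of one small vortex in each cube.

\begin{proposition}[Exact correction]\label{ex}
For every $K$ there are $s_0,C>0$ with the following property. Let $0<s\leq s_0$ and let $H$ be a family of symmetric matrix fields, bounded in $C^\beta(\cOm)$, with
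\[
K^{-1}I\leq H\leq KI,\qquad|\tr H-(c^2-s^2)|\leq s^3.
\]
Then there are reparametrisations $\Psi\in C^{1,\alpha}(\cOm)^n$, depending continuously on $z$ in $C^1$, such that
\[
I^\Psi:H=c^2,\qquad\|\Psi-\id\|_{C^1}\leq Cs.
\]
For each $z$ we can write
\begin{equation}\label{form}
\Psi=\Psi_0-\tfrac12s^2\hat H^{-1}Tf,
\end{equation}
where $\Psi_0$ and $\hat H$ are smooth on $\cOm$, $|\hat H-H|\leq s$ and $f\in C^\alpha(\cOm)$. If $H\in C^{1,\alpha}(\cOm)$ for this $z$, then $f\in C^{1,\alpha}(\cOm)$.
\end{proposition}

\Pf{Proposition \ref{ex}}
Constants $C$ depend only on $K$ and $\Om$. If $D\Psi=I+P$ with $P$ small, then
\[
I^\Psi:H=\tr H-2H:P+\mathcal Q_H(P)+O(|P|^3),\qquad\mathcal Q_H(P):=H:(2P^2+PP^\top).
\]
Choose a family of smooth symmetric fields $\hat H$ with $|\hat H-H|\leq s$. The scale $\e$ will be chosen afterwards, depending on $s$ and on the families $H$ and $\hat H$.

Fix a non-zero divergence-free field $W\in C_c^\infty\big((-\frac12,\frac12)^n\big)^n$ and put
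\[
H_j=H(x_j),\qquad W_j(x)=\e\,H_j^{-1}W\Big(\frac{x-x_j}{\e}\Big),\qquad q_j=\mathcal Q_{H_j}(DW_j).
\]
Then $H_j:DW_j=0$. Two integrations by parts give
\[
\int H_j:(DW_j)^2=\int(H_j:DW_j)\Div W_j=0.
\]
Hence $\int q_j\geq K^{-1}\int|DW_j|^2\geq\e^n/C$, and Lemma \ref{div} applies. Fix $r_0\in(0,1)$, depending only on $K$ and $\Om$, such that $\ell_j(f)\geq1/C$ on the ball
\[
\mathcal F=\{f\in C^\alpha(\cOm):|f-1|_0\leq r_0\}.
\]
For $f\in\mathcal F$ define
\[
\Psi=\id+s\sum_j\sqrt{\ell_j(f)}\,W_j-\tfrac12s^2\hat H^{-1}Bf.
\]
This map equals the identity on $\p\Om$ and has the form \eqref{form}. We have $D\Psi=I+sP_1+s^2P_2$, where
\[
P_1=\sum_j\sqrt{\ell_j(f)}\,DW_j,\qquad P_2=-\tfrac12D(\hat H^{-1}Bf).
\]
For small $\e$, $P_1$ and $P_2$ are bounded by $C$ and $C$-Lipschitz in $f$ with respect to $|\cdot|_0$. In particular $\|\Psi-\id\|_{C^1}\leq Cs$, and $\Psi$ is a reparametrisation.

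The $W_j$ have disjoint supports and $f=\Div Bf+\sum\ell_j(f)q_j$. Therefore
\[
s^{-2}\big(I^\Psi:H-c^2\big)=f-1+\mathcal R(f),
\]
where $\mathcal R=\mathcal R_1+\mathcal R_2+\mathcal R_3+\mathcal R_4$ and
\begin{align*}
\mathcal R_1&=s^{-2}(\tr H-c^2+s^2),\\
\mathcal R_2&=\sum_j\Big(\ell_j(f)\,\mathcal Q_{H-H_j}(DW_j)-\frac2s\sqrt{\ell_j(f)}\,(H-H_j):DW_j\Big),\\
\mathcal R_3&=H:D(\hat H^{-1}Bf)-\Div Bf,\\
\mathcal R_4&=s\,H:E(s,P_1,P_2).
\end{align*}
Here $E$ is the smooth matrix function given by the Taylor remainder.

We estimate these terms on $\mathcal F$. As $\e\to0$, $\e^\alpha[H]_{C^\alpha}$ and the oscillation of $H$ on the cubes tend to zero uniformly in $z$. Hence for small $\e$ we have $|\mathcal R_1|_0\leq Cs$, $|H|_0\leq C$ and $|H-\hat H|_0\leq2s$. For the same reason, the norm and the Lipschitz constant of $\mathcal R_2$ tend to zero with $\e$. The linear term $\mathcal R_3$ is the sum of $(H-\hat H):(\hat H^{-1}DBf)$ and a term containing $D(\hat H^{-1})\,Bf$, and the latter is $O(\e)$. Thus, for small $\e$,
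\[
|\mathcal R(f)|_0\leq Cs,\qquad|\mathcal R(f)-\mathcal R(f')|_0\leq Cs\,|f-f'|_0\qquad(f,f'\in\mathcal F).
\]
If $s_0$ is small, $f\mapsto1-\mathcal R(f)$ is a contraction of $\mathcal F$. Its fixed point gives $I^\Psi:H=c^2$. By interpolation, $H$ depends continuously on $z$ in $C^\alpha$. Hence so does the fixed point, and $\Psi$ is continuous in $C^1$.

Finally, suppose that $H\in C^{1,\alpha}$ for some $z$. Then $\mathcal R_1$ and $\mathcal R_2$ are bounded in $|\cdot|_1$ on $\mathcal F$. In $D\mathcal R_3$ and $D\mathcal R_4$, the derivatives $D^2Bf$ occur linearly, with coefficients of norm at most $Cs$ in $|\cdot|_0$. All other terms are bounded in $|\cdot|_0$ on $\mathcal F$. So
\[
|\mathcal R(f)|_1\leq Cs\,|f|_1+C_H\qquad(f\in\mathcal F\cap C^{1,\alpha}),
\]
with $C_H$ independent of $f$. If $Cs_0\leq\frac12$, the iterates starting from $f=1$ stay bounded in $C^{1,\alpha}$. Their limit therefore belongs to $C^{1,\alpha}$. \qed

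\section{Existence of smooth $\infty$-Harmonic immersions.}\label{s5}

\Pf{Theorem \ref{th1}}
\emph{Step 1: a fixed point.} For $r>0$ the set
\[
\mathcal B=\big\{w\in C^{1,\beta}(\cOm)^N:\|w-v\|_{C^{1,\beta}}\leq r\big\}
\]
is convex and compact in $C^1(\cOm)^N$. By \eqref{c} we can fix $r,s_1>0$ so that, for all $w\in\mathcal B$, the field $G=Dw^\top\!Dw$ is positive definite and $A_0:G<c^2-s_1^2$. Apply Proposition \ref{app} with $Z=\mathcal B\times[0,s_1]$ and $\gamma(w,s)=c^2-s^2$. It gives a constant $K$ which is independent of $s$ and $\delta$. The constants $C$ below are likewise independent of $s$.

Fix a small $s>0$, and let $\Phi$ and $L$ correspond to $\delta=s^3$. From now on the parameter is $w\in\mathcal B$ alone. The family
\[
H=\big((D\Phi)^{-\top}G\,(D\Phi)^{-1}\big)\circ\Phi^{-1}
\]
is bounded in $C^\beta$ and satisfies $C^{-1}I\leq H\leq CI$. Also $\tr H=(I^\Phi:G)\circ\Phi^{-1}$ is within $s^3$ of $c^2-s^2$. Let $\Psi$ be given by Proposition \ref{ex} and put $\Theta=\Psi\circ\Phi$. Since $I^\Theta=(I^\Psi\circ\Phi)^\Phi$, we have
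\begin{equation}\label{Th}
I^\Theta:G=c^2,\qquad\|I^\Theta-I^\Phi\|_{L^\infty}+\|\Theta-\id\|_{L^\infty}\leq Cs.
\end{equation}
Set $L'=I^\Theta:D^2+\lambda b_0\cdot D$. By \eqref{pert}, the map $w\mapsto v_{L'}$ is continuous on $\mathcal B$, and
\[
\|v_{L'}-v\|_{C^{1,\beta}}\leq\|v_{L'}-v_L\|_{C^{1,\beta}}+s^3\leq Cs.
\]
For small $s$ it maps $\mathcal B$ into itself. Schauder's fixed point theorem gives $w\in\mathcal B\cap W^{2,p}$ with $\|w-v\|_{C^{1,\beta}}\leq Cs$ and
\begin{equation}\label{fix}
I^\Theta:Dw^\top\!Dw=c^2,\qquad I^\Theta:D^2w+\lambda\,Dw\,b_0=0,\qquad w=v\text{ on }\p\Om.
\end{equation}

\Step{Step 2: the solution is classical.}
The coefficients of $L'$ are in $C^\alpha(\cOm)$, so $w\in C^{2,\alpha}(\cOm)^N$. Hence $H\in C^{1,\alpha}$. By the last assertion of Proposition \ref{ex} and by \eqref{T}, $\Psi$ and $\Theta$ are of class $C^{2,\alpha}$. Thus
\[
u:=w\circ\Theta^{-1}
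\]
is a $C^{2,\alpha}$ immersion of $\cOm$ which equals $v$ on $\p\Om$. By \eqref{chain} and \eqref{fix}, $|Du|=c$ and $\Delta u$ lies in the range of $Du$. So $\Delta_\infty u=0$. By \eqref{Th}, $\|u-v\|_{L^\infty}\leq Cs$, which is as small as we wish.

\Step{Step 3: smoothness.}
Let $\hat w=w\circ\Phi^{-1}$, so that $H=D\hat w^\top\!D\hat w$. Let $\phi,Y,U$ be the functions \eqref{DM} associated with the $f$ of \eqref{form}. We regard $\Phi$, $\Psi_0$ and $\hat H$ as given smooth data. Then $D\Psi$ is a smooth function of $x$ and of the derivatives of $\phi$ and $U$ up to order two. The functions $\hat w,Y\in C^{2,\alpha}$ and $\phi,U\in C^{3,\alpha}$ solve
\begin{align*}
I^\Psi:D^2\hat w+D\hat w\,\hat b(x,D\hat w,D\Psi)&=0,&\Delta Y&=0,\\
s^{-2}\big(I^\Psi:D\hat w^\top\!D\hat w-c^2\big)&=0,&\Delta U-2\,DY\nu-Y\Delta\rho&=0,
\end{align*}
with $\hat b$ smooth. On $\p\Om$ they satisfy $\hat w=v$, $\p_\nu\phi=0$, $Y=D\phi$ and $U=0$.

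Give the unknowns $\hat w,Y$ the Douglis--Nirenberg weight $2$ and $\phi,U$ the weight $3$. Give the equations of the first line the weight $0$ and those of the second line the weight $-1$. Since $D\Psi=I+O(s)$ and $\hat H=H+O(s)$, the principal part of the linearisation is
\begin{align*}
&I^\Psi:D^2\dot w,&&\Delta\dot Y,\\
&\Delta\dot\phi+O(s)(D^2\dot\phi,D^2\dot U)+(\text{terms in }D\dot w),&&\Delta\dot U-2\,D\dot Y\nu.
\end{align*}
The problem for $\dot w$ decouples and is a Dirichlet problem for a scalar elliptic operator. Once $\dot w=0$ and the $O(s)$ terms are dropped, the rest is triangular: a Neumann problem for $\dot\phi$, followed by Dirichlet problems for $\dot Y$ and $\dot U$. Such a system is elliptic and satisfies the complementing condition. Both properties are open, so they persist for $s$ below a threshold depending only on $C$ and $\Om$.

A solution of a smooth nonlinear boundary value problem with these two properties is smooth up to the boundary, provided each unknown of weight $t$ is in $C^{t,\alpha}(\cOm)$; see \cite{ADN} and \cite[Section 6.8]{Mo}. Hence $\hat w$ and $\Psi$ are smooth, and so is $u=\hat w\circ\Psi^{-1}$.

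Conversely, a smooth $\infty$-Harmonic immersion $u$ satisfies \eqref{ell} with $A_0=I$ and $b_0=-(Du^\top\!Du)^{-1}Du^\top\Delta u$. This proves the last assertion of the theorem. \qed

\section{Admissible boundary data.}\label{s6}

For $b\in C^\infty(\cOm)^n$, let $v^b$ be the solution of $\Delta v^b+Dv^b\,b=0$ with $v^b=g$ on $\p\Om$.

\begin{lemma}[General position]\label{gen}
Let $N\geq2n$ and let $g$ be an immersion of $\p\Om$ whose image lies in no affine hyperplane of $\R^N$. Then $v^b$ is an immersion of $\cOm$ for a dense set of $b\in C^\infty(\cOm)^n$.
\end{lemma}

\Pf{Lemma \ref{gen}}
The map $b\mapsto v^b$ is smooth. Its derivative $\dot v$ in the direction $\dot b$ solves
\[
\Delta\dot v+D\dot v\,b=-Dv^b\,\dot b\ \text{ in }\Om,\qquad\dot v=0\ \text{ on }\p\Om.
\]
By assumption, $\xi\cdot v^b$ is non-constant for every $\xi\in\R^N\setminus\{0\}$.

First, for $x\in\p\Om$ the map $\dot b\mapsto\p_\nu\dot v(x)$ is onto $\R^N$. Indeed, given $\xi\neq0$, take $\dot b=D(\xi\cdot v^b)$. Then $\xi\cdot\dot v$ is a non-zero supersolution with zero boundary values, and Hopf's lemma gives $\xi\cdot\p_\nu\dot v(x)\neq0$.

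Next, for $x\in\Om$ the map $\dot b\mapsto D\dot v(x)$ is onto $\R^{N\times n}$. Suppose that a matrix $\Xi\neq0$ annihilates its range, and put $h=\Xi^\top v^b$, a non-constant map into $\R^n$. Let $\mathcal G$ be the Green function of $-\Delta-b\cdot D$. Taking all $\dot b$ supported in $\Om\setminus\{x\}$, we find
\begin{equation}\label{Gr}
\sum_iD_{x_i}\mathcal G(x,x+y)\,Dh_i(x+y)=0\qquad\text{for small }y\neq0.
\end{equation}
By Aronszajn's unique continuation theorem \cite{Ar}, $h-h(x)$ vanishes at $x$ to a finite order $k\geq1$. Let $P\neq0$ be its homogeneous Taylor polynomial of degree $k$. Since $D_x\mathcal G(x,x+y)=c_n\,y|y|^{-n}+o(|y|^{1-n})$ with $c_n\neq0$, \eqref{Gr} gives $\sum_iy_iDP_i=0$. Taking the inner product with $y$ gives $k\,y\cdot P=0$. But then
\[
0=D(y\cdot P)=P+\sum_iy_iDP_i=P,
\]
a contradiction.

Now start from any $b$. By compactness there is a finite dimensional space $E$ such that $b'\mapsto\p_\nu v^{b'}(x)$ is a submersion on $b+E$ near $b$, for all $x\in\p\Om$. The condition $\p_\nu v^{b'}(x)\in Dg(T_x\p\Om)$ has codimension $N-n+1>n-1$. By parametric transversality, there are $b'$ arbitrarily close to $b$ for which it holds nowhere. Then $Dv^{b'}$ has rank $n$ on a closed neighbourhood of $\p\Om$, and this persists under small changes of $b'$.

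The rest of $\cOm$ is relatively compact in $\Om$. There we repeat the argument at $b'$, using the second surjectivity. The matrices of rank less than $n$ form a finite union of submanifolds of codimension at least $N-n+1>n$. So a further arbitrarily small perturbation gives an immersion of $\cOm$. \qed

\Pf{Theorem \ref{th2}}
By Theorem \ref{th1} it suffices to extend $g$ to an elliptic immersion.

(i) Apply Lemma \ref{gen} in the affine hull of $g(\p\Om)$.

(ii) Let $v':\cOm\to\R^n$ be the local diffeomorphism and put $b=-(Dv')^{-1}\Delta v'$. By uniqueness, the first $n$ components of $v^b$ equal $v'$. Hence $v^b$ is an immersion.

(iii) Let $d$ be the dimension of the affine hull of the curve. If $d\geq4$, use (i). If $d=2$, then $g$ extends to a diffeomorphism onto a closed planar domain by the smooth Schoenflies theorem, and (ii) applies after a rotation.

If $d=3$, let $Y$ be a Douglas--Rad\'o disc of least area spanning the curve. It is harmonic, and it is analytic on the closed unit disc \cite{L}. It has no branch points in the interior \cite{O,Gu} or on the boundary \cite{GL}. So $Y$ is an immersion of the closed disc which maps the unit circle diffeomorphically onto the curve. Extend $(Y|_{\mathbb S^1})^{-1}\circ g$ to a diffeomorphism $\Phi$ from $\cOm$ onto the closed disc. By the chain rule, as in \eqref{chain}, $Y\circ\Phi$ is an elliptic immersion extending $g$.

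For openness, let $v$ be an elliptic immersion and solve the same equation \eqref{ell} with nearby data. The solution is $C^1$-close to $v$, hence an immersion.

If $N\geq2n$, the data in Lemma \ref{gen} are dense by Whitney's immersion theorem. If $n=2$, $N=3$ and $\Om$ is simply connected, identify $\p\Om$ with a circle. Embeddings given by trigonometric polynomials are dense, and they satisfy (iii). \qed

\Pf{Corollary \ref{cor}}
If $v$ is an immersion, apply Theorem \ref{th1} with $A_0=I$, letting $\e\to0$ and $c\downarrow\max|Dv|$.

If $N\geq2n$, approximate $v|_{\p\Om}$ in $C^\infty$ by data as in Lemma \ref{gen}, and then approximate $b$ by the fields which the lemma provides. This gives immersions $v_k$ with $\Delta v_k+Dv_k\,b_k=0$ and $v_k\to v$ in $C^1(\cOm)^N$. The first case and a diagonal argument complete the proof. \qed

\end{document}
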